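# Cross-Checks for Coherent Parity Check Codes of Arbitrary Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many extra qubits the coherent parity check (CPC) construction needs to turn an arbitrary pair of classical codes into a quantum code of the same distance. The known guarantee takes almost any pair of $[n,k,3]$ codes to a $[[2n-k+2,k,3]]$ code, and does not cover higher distances. We show that every such pair gives a $[[2n-k,k,3]]$ code. More generally, every pair of $[n,k,d]$ codes with $d$ odd and $n-k\ge 2d^2$ gives a $[[2n-k,k,d]]$ code that keeps both sets of classical checks. For unrestricted parameters, $5d$ extra qubits suffice and at least $d-6$ can be necessary. These codes need not be of CSS form. Finally, we prove that in the tripartite (CSS) form of the construction the overhead is unbounded for every fixed $d\ge7$. When $(d-1)/2$ is an odd prime, the worst case needs $(\frac{d-3}{4}+o(1))\log_2(n-k)$ extra checks of each type, and this many suffice.

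## 1 Preliminaries

### 1.1 Introduction

Classical coding theory offers many codes with high rates and fast decoders. Most cannot be used directly on qubits, because the Calderbank–Shor–Steane (CSS) construction [1] requires the bit and phase checks to commute. One would like to choose the two classical codes freely and still be sure of the distance of the resulting quantum code.

Several constructions relax the commutation condition. Entanglement-assisted codes accept any classical codes, but need auxiliary qubits that are noiseless, less noisy, or separately protected [2–4]. Hypergraph products square the block length [5]. The method of Movassagh and Ouyang applies even to nonlinear codes, but does not preserve the dimension [6]. The least number of columns needed to make a binary code self-orthogonal is known [7], though that result does not control the quantum distance.

The coherent parity check (CPC) construction of Chancellor, Kissinger, Zohren, Roffe and Horsman [8] keeps the $k$ data qubits and both sets of classical checks, and adds *cross-checks* between the check qubits. Their main theorem turns two $[n,k,3]$ codes into a $[[2n-k+2,k,3]]$ code, provided that no data bit takes part in every check. Roffe et al. [9] built a $[[10,4,3]]$ code from Hamming codes, and identified the lack of a guarantee for $d>3$ as the drawback of the method. Check matrices of the same form underlie the linear-time codes of Wills, Lin, Zhang and Hsieh [10], whose classical ingredients are purpose-built expanders.

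Most recently, Aswanth and Kashyap [11] showed that a random graph lifts a single $[n,k,d]$ code to an $[[n,k,d]]$ code whenever $\sum_{j=1}^{d-1}\binom nj(3^j-1)<2^{n-k}$. This condition asks for about twice the redundancy of a long BCH code. Random graph codes are also studied in [12].

In this paper we give a distance guarantee for every pair of classical codes and every $d$. We begin at distance three, where we remove both the two extra qubits and the restriction on the codes (Theorem 3). We then show that no extra qubits are needed at any odd distance once $n-k\ge2d^2$, and that $5d$ always suffice (Theorem 4). The latter bound is optimal up to a constant factor (Proposition 5). For Theorem 4 we use a random symmetric matrix, as in [11]. The new point is that the two prescribed codes already deal with most errors, and the classical Hamming bound pays for the rest.

These results use the generalised CPC codes of [8], whereas the distance-three theorem there uses tripartite codes, which are CSS. Our last result shows that this change is forced. For each fixed $d\ge7$, the tripartite overhead grows like $\log(n-k)$ in the worst case, and we find the exact coefficient for $d=7,11,15,23,\dots$ (Theorem 6).

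### 1.2 Classical codes and notation

An $[n,k,d]$ code is a binary linear code with $k\ge1$ and minimum distance at least $d\ge3$. It is given by a check matrix $(I\mid B)$, where $B$ is $r\times k$ and $r=n-k$. A *pair* $(B,P)$ consists of two such codes with their data bits matched column by column. Throughout,
$$W=BP^T,\qquad t=\lfloor (d-1)/2\rfloor,\qquad \rho=2^{r/t},$$
and logarithms are to base 2. The Singleton bound gives $r\ge2t$, and the Hamming bound gives $2^r\ge\binom nt\ge(n/t)^t$. Hence
$$\rho\ge4,\qquad n\le t\rho,\qquad r=t\log\rho\le t\rho/2. \tag{1}$$

## 2 Completing a pair of classical codes

We first recall the stabilizers of a generalised CPC code from [8], and then define the problem studied in the rest of the paper.

### 2.1 Stabilizers and syndromes

A generalised CPC code has $k$ data qubits and $m$ check qubits. It is specified by two $m\times k$ binary matrices $\hat B,\hat P$ and a symmetric $m\times m$ cross-check matrix $C$ with zero diagonal. Put $M=\hat B\hat P^T+C$. Up to a phase, the $j$-th stabilizer is the product of

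- $Z$ on check qubit $j$,
- $X^{M_{jl}}$ on each check qubit $l$, and
- $Z^{\hat B_{ji}}X^{\hat P_{ji}}$ on each data qubit $i$.

These operators are independent. They commute because $M+M^T=\hat B\hat P^T+\hat P\hat B^T$. An error acting as $X^xZ^z$ on the data and as $X^\xi Z^\zeta$ on the checks has syndrome
$$\hat Bx+\hat Pz+\xi+M\zeta. \tag{2}$$

Changing the diagonal entry $C_{jj}$ has the same effect on (2) as replacing $\xi_j$ by $\xi_j+\zeta_j$, which preserves weights. We may therefore work with any symmetric $C$ and erase its diagonal afterwards. Equivalently, we may use any $M$ satisfying the commutation identity. That identity is symmetric in $\hat B$ and $\hat P$, so the two may be exchanged by Hadamard gates on the data.

### 2.2 Defining completions

**Definition 1.** A *completion* of a pair $(B,P)$ of $[n,k,d]$ codes with $s$ *extra qubits* is a generalised CPC code of distance at least $d$ with $m=2r+s$ and
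$$\hat B=\begin{pmatrix}B\\0\\0\end{pmatrix},\qquad \hat P=\begin{pmatrix}0\\P\\0\end{pmatrix}.$$
The three blocks of rows are the $r$ bit checks, the $r$ phase checks and the $s$ extra checks.

A completion is a $[[2n-k+s,k,d]]$ code. As in [8], the extra qubits interact only with other check qubits.

**Lemma 2.** *For any $C$, every nontrivial undetected error with $\zeta=0$ has weight at least $d$. The quantum distance never exceeds the smaller of the two classical distances.*

*Proof.* By (2), such an error has $\xi=0$ on the extra qubits and consists of a codeword of $(I\mid B)$ together with a codeword of $(I\mid P)$. At least one of these is nonzero. Conversely, every nonzero codeword gives an undetected error of the same weight with $\zeta=0$. This error is not a stabilizer, since the $\zeta$ of a product of generators records which generators were used. ∎

A completion with $s=0$ is thus as short as possible. Taking $d$ to be the smaller classical distance, it also has the greatest possible distance.

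## 3 Single-error correcting codes without extra qubits

In this section $d=3$ and $s=0$. We start from the smallest example and then treat all pairs. Write
$$C=\begin{pmatrix}A&V^T\\V&D\end{pmatrix},\qquad M=\begin{pmatrix}A&U\\V&D\end{pmatrix},\qquad U=W+V^T,$$
where $A$ and $D$ are adjacency matrices of graphs on $\{1,\dots,r\}$. It suffices to give all single-qubit errors distinct nonzero syndromes.

### 3.1 The five-qubit code

For $r=2$ the only classical code is the $[3,1,3]$ repetition code. Take $V=I$, and let each of $A$ and $D$ be a single edge. The syndromes are:

| Error | Data | Bit check 1 | Bit check 2 | Phase check 1 | Phase check 2 |
|---|---|---|---|---|---|
| $X$ | 1100 | 1000 | 0100 | 0010 | 0001 |
| $Z$ | 0011 | 0110 | 1001 | 0101 | 1010 |
| $Y$ | 1111 | 1110 | 1101 | 0111 | 1011 |

Each nonzero string occurs once, so this is the perfect $[[5,1,3]]$ code.

### 3.2 Finding the cross-check matrix

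**Theorem 3.** *Every pair of $[n,k,3]$ codes has a completion with no extra qubits, that is, with parameters $[[2n-k,k,3]]$.*

*Proof.* Assume $r\ge3$. The columns $\mathbf b_i$ of $B$ are distinct and have weight at least two, and likewise for the columns $\mathbf p_i$ of $P$. We take $V$ to be a permutation matrix. Its columns $\mathbf v_j$ are then distinct unit vectors. The columns of $U$ are $\mathbf u_l=\mathbf w_l+\mathbf e_{\tau(l)}$, where $\mathbf w_l$ is a column of $W$ and $\tau$ is a permutation that we choose.

Identify vectors with subsets of $\{1,\dots,r\}$. The single-qubit syndromes are:

- $(\mathbf b_i,0)$, $(0,\mathbf p_i)$ and $(\mathbf b_i,\mathbf p_i)$, for errors on the data;
- $(\mathbf e_j,0)$ and $(0,\mathbf e_l)$, for $X$ errors on the checks;
- $(\alpha,\mathbf v_j)$, for $Z$ and $Y$ on bit check $j$, where $\alpha$ is the open or closed neighbourhood of $j$ in $A$;
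- $(\mathbf u_l,\beta)$, for $Z$ and $Y$ on phase check $l$, where $\beta$ is the open or closed neighbourhood of $l$ in $D$.

Those in the first two lines are already distinct and nonzero. We will choose $\tau$, and a Hamiltonian path or a triangle for $D$, such that:

> (★) Every $\mathbf u_l$ is nonzero, and the $2r$ pairs $(\mathbf u_l,\beta)$ differ from one another and from every $(\mathbf b_i,\mathbf p_i)$.

Under (★), the fourth line contains no repeats and is disjoint from the first two. We use one elementary fact below. In a uniformly random Hamiltonian path, a given vertex has a given neighbourhood with probability at most $2/(r(r-1))$.

*Bit checks.* Suppose that (★) holds, and let $A$ be a random Hamiltonian path. The syndromes $(\alpha,\mathbf v_j)$ are distinct and have both halves nonzero. They differ from every $(\mathbf b_i,\mathbf p_i)$ because $\mathbf v_j$ has weight one.

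A collision with $(\mathbf u_l,\beta)$ requires $\beta$ to have weight one, so $l$ must be an end of the path $D$. Each end forbids one neighbourhood of one vertex of $A$. A collision therefore has probability at most $4/(r(r-1))<1$, and a suitable $A$ exists. It remains to establish (★).

*Phase checks, $r\ge4$.* The requirement $\mathbf u_l\neq0$ excludes at most one value of $\tau(l)$. By Hall's theorem it can be met unless all the $\mathbf w_l$ equal the same unit vector. In that case every column of $W^T$ is zero or all ones, and we exchange $B$ and $P$.

Now let $D$ be a random Hamiltonian path. For $r\ge4$, its $2r$ open and closed neighbourhoods are distinct. Each $\mathbf u_l$ equals at most one $\mathbf b_i$, and so forbids at most one neighbourhood of $l$. Hence (★) fails with probability at most $2/(r-1)<1$.

*Phase checks, $r=3$.* Suppose first that $B$ has no column $111$. Then every $\mathbf w_l$ has even weight and every $\mathbf u_l$ has odd weight, so $\mathbf u_l$ is neither zero nor a column of $B$. Choose $\tau$ so that the $\mathbf u_l$ are not all equal; if they are, swap two values of $\tau$. Let $D$ be a path whose two ends have different $\mathbf u_l$. The only repeated neighbourhood in this path is the open neighbourhood of the ends, so (★) holds. The case where $P$ has no column $111$ is symmetric.

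If both matrices contain $111$, we may permute the bit checks and the phase checks independently. This leaves seven possible sets of pairs $(\mathbf b_i,\mathbf p_i)$, and each row below satisfies (★). A number in the last column denotes the path with that middle vertex.

| Pairs $(\mathbf b_i,\mathbf p_i)$ | $\tau(1),\tau(2),\tau(3)$ | $\mathbf u_1,\mathbf u_2,\mathbf u_3$ | $D$ |
|---|---|---|---|
| (111,111) | 1,2,3 | 011, 101, 110 | 1 |
| (111,111), (110,110) | 1,2,3 | 101, 011, 110 | 1 |
| (111,111), (011,011), (101,101) | 1,3,2 | 110, 101, 011 | 1 |
| (111,111), (011,011), (101,101), (110,110) | 2,3,1 | 110, 011, 101 | triangle |
| (111,110), (110,111) | 1,2,3 | 101, 011, 111 | 1 |
| (111,110), (110,111), (011,011) | 2,1,3 | 011, 110, 100 | 3 |
| (111,110), (110,111), (011,011), (101,101) | 3,1,2 | 101, 110, 010 | 1 |

This covers all cases. ∎

## 4 Generalised CPC codes of arbitrary distance

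We now allow any $d$. We bound the number of extra qubits from above, and then show that the general bound has the right order.

### 4.1 Random cross-checks

**Theorem 4.** *Every pair of $[n,k,d]$ codes has a completion with parameters $[[2n-k+s,k,d]]$, where we may take*

1. *$s=0$, if $d$ is odd and $n-k\ge2d^2$;*
2. *$s=\lceil\log d\rceil+4$, if $d$ is even and $n-k\ge2d^2$;*
3. *$s=5d$, with no further condition.*

*Proof.* Choose $C$ uniformly among all symmetric $m\times m$ matrices. For $\zeta\ne0$ the linear map $C\mapsto C\zeta$ is onto, so any fixed error with $\zeta\neq0$ is undetected with probability $2^{-m}$. By Lemma 2, these are the only errors we need to consider.

Let $N=n+r+s$ be the number of qubits, and let $\mathrm{Vol}$ be the number of Pauli errors of weight at most $2t-1$. For $0<y\le1$ we have $\mathrm{Vol}\le y^{-(2t-1)}(1+3y)^N$. Take $y=1/(4\rho)$. By (1),
$$y^{-(2t-1)}=\frac{16^t4^r}{4\rho},\qquad (1+3y)^{n+r}\le e^{9t/8},\qquad (1+3y)^s\le(19/16)^s.$$
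Since $16e^{9/8}<50$, we obtain
$$2^{-m}\,\mathrm{Vol}\le\frac{50^t\theta^s}{4\rho},\qquad \theta=\frac{19}{32}. \tag{3}$$
We will use $\theta^5<0.08$, $\theta^6<0.044$, $\theta^{10}<0.0055$ and $50\theta^{10}<0.28$.

*Odd distance.* Here $d=2t+1$. An error with $\zeta\ne0$ and weight below $d$ has $Z$ or $Y$ on some check qubit, and weight at most $2t-1$ elsewhere. There are at most $2m\,\mathrm{Vol}$ such errors. The probability that one of them is undetected is therefore at most
$$f=\frac{m}{2\rho}\,50^t\theta^s. \tag{4}$$

For $s=0$, this is $r\,50^t2^{-r/t}$, which decreases in $r$ for $r\ge2t$. At $r=2d^2$ we have $r/t>8t+8$, so $f<2d^2\,2^{-2t-8}<1$.

For $s=5d=10t+5$, (1) gives $m/\rho\le t+s/4\le5t$. Hence $f<0.2\,t\,(0.28)^t<1$.

*Even distance.* Here $d=2t+2$, and in both cases of the theorem $2^s\ge16d$. Let $\mathcal F$ be the event that every check qubit is joined in $C$ to an extra qubit other than itself. Then
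$$\Pr[\mathcal F]\ge(1-2^{-s})^{2r}(1-s2^{1-s})\ge\tfrac12\,2^{-3r2^{-s}}\ge\tfrac12\rho^{-0.1}.$$

On $\mathcal F$, an error with $\zeta\ne0$ that touches only one check qubit is detected by a neighbouring extra qubit. The remaining errors of weight below $d$ with $\zeta\neq0$ touch at least two check qubits, so there are at most $9\binom m2\mathrm{Vol}$ of them. Conditional on $\mathcal F$, the failure probability is at most
$$f=\tfrac94\,m^2\rho^{-0.9}\,50^t\theta^s. \tag{5}$$

In case 2 we have $m\le3r$ and $s\ge6$, so $f<r^2\,50^t2^{-0.9r/t}$. This bound decreases in $r$ for $r\ge4t$. At $r=2d^2=8(t+1)^2$ we have $r/t>8(t+2)$, which gives
$$f<(t+1)^4\,2^{-1.2t-8.4}<1.$$

In case 3 we have $s=10(t+1)$. The inequalities $\log\rho\le1.2\rho^{0.45}$ and $\rho^{0.45}>1.8$ give $m\rho^{-0.45}\le8(t+1)$. Hence $f<0.8(t+1)^2(0.28)^t<1$. ∎

By (1), the condition $n-k\ge2d^2$ excludes only finitely many pairs for each $d$. In case 1, a uniformly random cross-check matrix works with probability at least $1-r\,50^t2^{-r/t}$.

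The classical decoders can also be reused. For each $\zeta$ of weight at most $t$, subtract $M\zeta$ from the syndrome, decode the two classical parts, and read off $\xi$ on the extra qubits. Accept if the resulting error has weight at most $t$. The proof shows that all errors of weight at most $t$ have distinct syndromes, so this procedure corrects them with at most $2(m+1)^t$ classical decoder calls.

### 4.2 Extra qubits are sometimes necessary

**Proposition 5.** *Every completion of two $[d,1,d]$ repetition codes has $s\ge d-3$ for odd $d$, and $s\ge d-6$ for even $d$.*

*Proof.* Rains proved that a quantum code on $N$ qubits corrects at most $\lfloor(N+1)/6\rfloor$ errors [13]. Here $N=2d-1+s$, so $s\ge6t-2d$. ∎

The worst-case overhead at distance $d$ is therefore $\Theta(d)$. Moreover, three is the only odd distance at which every pair has a completion with $s=0$.

## 5 Tripartite CPC codes

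We now ask what changes if the completion must be tripartite. As in [8], we add $s$ extra checks *of each type*, and cross-checks may only join a bit check to a phase check. Let $\tilde B,\tilde P$ be $B,P$ with $s$ zero rows appended. After Hadamard gates on the phase checks, we have a CSS code of length $2n-k+2s$ with
$$H_Z=(\,I\mid\tilde B\mid\tilde B\tilde P^T+C\,),\qquad H_X=(\,C^T\mid\tilde P\mid I\,). \tag{6}$$
The columns are ordered as bit checks, data, phase checks. In this section $C$ is an arbitrary $(r+s)\times(r+s)$ matrix, and $C_0$ is its top left $r\times r$ block.

Let $s^*(d,r)$ be the least $s$ such that every pair of $[k+r,k,d]$ codes, for every $k$, has a tripartite completion with at most $s$ extra checks of each type.

**Theorem 6.** *Fix $d\ge7$, and let $p$ be the least odd prime with $2p+2\ge d$. As $r\to\infty$,*
$$\Big\lfloor\frac{d-p-2}{2}\Big\rfloor\log r-O_d(1)\ \le\ s^*(d,r)\ \le\ \Big\lfloor\frac d4\Big\rfloor\log r+O_d(\log\log r).$$

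For $d=2p+1$, both coefficients equal $(d-3)/4$. The lower coefficient is at least one for every $d\ge7$, by Bertrand's postulate. It is $(1-o(1))d/4$ as $d\to\infty$, by the prime number theorem. By contrast, the overhead in Theorem 4 does not grow with $r$.

### 5.1 Finding cross-check matrices

*Proof of the upper bound.* Protecting check qubits with a further code is a familiar idea [4, 10]. We need that code to have only about half the target distance.

Choose a shortened extended BCH code [14] with $r$ data bits, distance greater than $\lfloor d/2\rfloor$, and check matrix $(I\mid G)$. It has $s_1\le\lfloor d/4\rfloor\log r+O_d(1)$ checks. Choose $s_2=O_d(\log s_1)$ so that $(s_1+2s_2+1)^{d-1}\le 2^{s_2}/4$. Put $s=s_1+s_2$ and
$$C=\begin{pmatrix}C_0&G^T&0\\G&0&J^T\\0&J&L\end{pmatrix},$$
with $C_0,J,L$ independent and uniformly random.

Consider an $X$ error with parts $(x_0,x_1,x_2)$ on the bit checks, $v$ on the data, and $(y_0,y_1,y_2)$ on the phase checks. It is undetected exactly when
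$$x_0+Bv+(W+C_0)y_0+G^Ty_1=0,\qquad x_1=Gy_0+J^Ty_2,\qquad x_2=Jy_1+Ly_2.$$
We rule out nonzero solutions of weight below $d$ in three cases.

*Case $(y_1,y_2)\ne0$.* For each choice of $(x_2,y_1,y_2)$, the last equation holds with probability $2^{-s_2}$. The total probability is at most $1/4$.

*Case $y_1=y_2=0$ and $y_0\ne0$.* Now $(x_1,y_0)$ is a nonzero BCH codeword, so $(x_0,v)$ has weight at most $d-2-\lfloor d/2\rfloor=t-1$. The vector $(W+C_0)y_0$ is uniform. By (1), the total probability is at most
$$(r+1)^{d-1}(n+1)^{t-1}2^{-r}=O_d(r^{d-1}2^{-r/t}),$$
which tends to zero.

*Case $y_0=y_1=y_2=0$.* The error is a codeword of $(I\mid B)$, so it has weight at least $d$.

The same argument applies to $Z$ errors, since $C^T$ has the same block form. For large $r$, the total failure probability is below one. ∎

### 5.2 An obstruction from Goppa codes

Too few extra checks force both $C_0$ and $W+C_0$ to be very special. We will show that there are not enough special matrices to write every possible $W$ as such a sum.

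Let $F=\mathbb F_Q$ with $Q=2^\mu$ large. Let $g\in F[x]$ be monic and irreducible of degree $p$, and put $\Gamma=F[x]/(g)$. For $\sigma$ coprime to $g$, write $[\sigma]=\sigma'/\sigma\in\Gamma$, so that $[\sigma_1\sigma_2]=[\sigma_1]+[\sigma_2]$. In characteristic two, every derivative is a square. Therefore
$$g\mid\sigma'\ \text{ and }\ \deg\sigma\le2p\quad\Longrightarrow\quad\sigma'=0\ \text{ and }\ \sigma\text{ is a square}. \tag{7}$$

For $S\in\Gamma$, let $\Delta(S)$ be the determinant of the $F$-linear map $\sigma\mapsto\sigma'+S\sigma$ from polynomials of degree below $p$ to $\Gamma$. This is a polynomial of degree $p$ in the $p$ coordinates of $S$, with leading form the norm of $S$. Its zero set $\mathcal Z$ therefore has at most $pQ^{p-1}$ points. It contains $0$, since $\sigma=1$ lies in the kernel when $S=0$.

We need two lemmas, whose proofs are in the appendices.

**Lemma 7.** *For large $Q$, there are a choice of $g$ and a set $E\subset\Gamma$ of size $O_p(1)$ with the following property. For each $S\notin\Omega:=\mathcal Z\cup E$, there are more than $\sqrt Q$ pairwise disjoint sets $T\subset F$ of size $p+1$ with $\sum_{a\in T}[x+a]=S$.*

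**Lemma 8.** *Fix $K$ and put $\kappa=\binom{2p}{p}$. For large $Q$, the number of tuples $(S_1,\dots,S_K)\in\Gamma^K$ with $S_a+S_b\in\Omega$ for all $a\neq b$ is at most*
$$3^K\,Q^{p\kappa}\,\big((p+1)Q^{(p-1)/2}\big)^K.$$

*Proof of the lower bound.* Put $i=\lfloor(d-p-2)/2\rfloor$, so that $2i+p+1<d$.

*The classical code.* Take the even-weight Goppa code with check columns $([x+a],1)\in\Gamma\oplus\mathbb F_2$, for $a\in F$. By (7) and the parity check, its distance is at least $2p+2\ge d$.

The set $\Gamma\setminus\Omega$ contains more than half of $\Gamma$, and $p+1$ is even. Lemma 7 therefore implies:

> (†) After any $\sqrt Q$ or fewer columns are discarded, the differences of the remaining columns still span $\Gamma\oplus0$.

In particular, the check matrix has rank $r=p\mu+1$. Choose $r$ columns forming a basis, and use them to identify $\Gamma\oplus\mathbb F_2$ with $\mathbb F_2^r$. The other columns form $B$. We will take $P$ to be a column permutation of $B$. By (†), every nonzero combination of rows of $B$ or $P$ has weight greater than $d$.

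*Choosing the pairing.* Suppose that two columns $\mathbf b,\mathbf b'$ of $B$ are matched to two columns $\mathbf p,\mathbf p'$ of $P$. Swapping the match changes $W$ by $(\mathbf b+\mathbf b')(\mathbf p+\mathbf p')^T$.

By (†), as long as only $O(r^2)$ columns have been used, the changes available from unused columns span a space of dimension $(r-1)^2$. We can therefore choose $(r-1)^2$ disjoint swaps greedily, with linearly independent changes. It follows that $W$ takes at least $2^{(r-1)^2}$ values as the permutation varies.

*Admissible matrices.* Let $s=\lfloor\log(cr^i)\rfloor$, where $c>0$ is a small constant depending on $d$. Call an $r\times r$ matrix $R$ *admissible* if there is an $s\times r$ matrix $G$ such that
$$Ry\notin(\Gamma\setminus\Omega)\oplus0\quad\text{whenever } Gy=0\text{ and }0<|y|\le2i.$$

Suppose that (6) has distance at least $d$ with at most $s$ extra checks of each type. We claim that $W+C_0$ is admissible. Let $G$ be the block of $C$ below $C_0$, padded with zero rows if necessary, and suppose that some $y$ violates the condition.

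An $X$ error $y$ on the original phase checks then has syndrome $(W+C_0)y\in(\Gamma\setminus\Omega)\oplus0$ on the original bit checks, and zero syndrome on the extra ones. By Lemma 7, errors on $p+1$ data qubits cancel this syndrome. The combined error is undetected and has weight at most $2i+p+1<d$.

This error is not a stabilizer. The only $X$ stabilizer with the same phase-check part has data part $P^Ty$, of weight greater than $d$. We have contradicted the distance, which proves the claim. The same argument for $Z$ errors shows that $C_0^T$ is admissible.

*Counting admissible matrices.* Fix $G$ and the $\mathbb F_2$-component of the map $R:\mathbb F_2^r\to\Gamma\oplus\mathbb F_2$. Together they form an $(s+1)\times r$ matrix $G^+$, for which there are $2^{O(r\log r)}$ choices. Put $K=8p\kappa$. We construct a basis of $\mathbb F_2^r$, depending only on $G^+$, in groups of $K$ vectors.

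Suppose that the span $Y$ of the vectors chosen so far has codimension at least $r/(8p)$. Choose a coordinate subspace complementary to $Y$. It contains at least $(r/(8pi))^i$ vectors of weight $i$, and this is at least $2^{K+s+1}$ when $c$ is small enough. Some $2^K$ of them have the same image under $G^+$, and among these are $K$ linearly independent vectors. These form the next group. When the process stops, complete the basis with fewer than $r/(8p)$ further vectors.

The sum of two distinct vectors in a group is a nonzero element of $\ker G^+$ of weight at most $2i$. The $\Gamma$-components of the images of a group under $R$ therefore form a tuple counted by Lemma 8. There are at most $r/K$ groups, and $Q^p<2^r$. So the logarithm of the number of admissible matrices is at most
$$\frac{r^2}{8p}+\frac rK\Big(\kappa r+K\,\frac{p-1}{2p}\,r\Big)+O(r\log r)=\Big(\frac12-\frac1{4p}\Big)r^2+O(r\log r).$$

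Now $W=(W+C_0)+C_0$ is the sum of an admissible matrix and the transpose of one. For large $r$, there are fewer than $2^{(r-1)^2}$ such sums. Some pairing therefore has no completion with at most $s=i\log r-O_d(1)$ extra checks of each type.

This proves the bound for $r=p\mu+1$. For other large $r$, append fewer than $p$ zero rows to $B$ and $P$. These act as extra checks, and change the bound by at most $p$. ∎

## 6 Outlook and conclusions

We have shown that the CPC construction can preserve the distance of any pair of classical codes. At each odd distance it needs no extra qubits for all but finitely many pairs, and at distance three there are no exceptions. Over all pairs, the optimal overhead is $\Theta(d)$. Requiring the tripartite form makes the overhead grow logarithmically with the number of classical checks at every distance $d\ge7$.

These results concern keeping arbitrary prescribed checks, and we do not claim new entries in the tables of best quantum codes. The cross-checks in Theorem 4 are random and dense. Explicit or sparse ones would be more useful on hardware.

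The tripartite lower bound treats the pairing of data bits as given, and assumes that extra qubits do not act on the data, as in [8]. We do not know how much can be saved by relaxing either condition. The tripartite overhead at $d=5$ and $d=6$ also remains open, as does the exact coefficient when $(d-1)/2$ is not an odd prime.

## Appendix A: Syndromes of long Goppa codes

We prove Lemma 7. The polynomials below are the error locators of Goppa decoding [15], and counting points on curves is a standard approach to coset weights; see, for example, [16]. In both appendices we use the fact that, for large $Q$, there are at least $Q^j/(2j)$ monic irreducible polynomials of degree $j$.

*A pencil of locators.* Let $S\notin\mathcal Z$. By the definition of $\Delta$, the congruence $\sigma'\equiv S\sigma\pmod g$ has monic solutions $\sigma_1,\sigma_2$ of degrees $p$ and $p+1$.

If a nonzero solution is divisible by $g$, then so is its derivative. It is then divisible by $g^2$, and has degree at least $2p>p+1$. So no nonzero $F$-linear combination of $\sigma_1$ and $\sigma_2$ is divisible by $g$.

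The derivative $(\sigma_1\sigma_2)'$ is a monic square of degree $2p$ and is divisible by $g$. Hence it equals $g^2$. It follows that $\sigma_1$ is squarefree and coprime to $\sigma_2$. The function $f=\sigma_2/\sigma_1$ thus has degree $p+1$, has only simple poles, and satisfies $f'=g^2/\sigma_1^2$.

Therefore $f$ ramifies exactly at the $p$ roots of $g$. These roots are conjugate, so they share a ramification index $e$, which is 2 or 3. Their images under $f$ are also conjugate. They do not lie in $F$, since otherwise $g$ would divide some $\sigma_2+\lambda\sigma_1$ with $\lambda\in F$. As $p$ is prime, the images are distinct. Each branch point thus has exactly one ramified point above it.

*The case $e=2$.* Every nontrivial inertia group acts on the $p+1$ sheets as a single transposition. Over $\bar F$, the inertia groups generate the monodromy group, because the projective line has no nontrivial connected unramified cover. A transitive group generated by transpositions is the full symmetric group. The Galois closure of $F(x)/F(f)$ therefore has degree $(p+1)!$ and constant field $F$.

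This closure is a compositum of $p+1$ rational function fields, so Castelnuovo's inequality bounds its genus in terms of $p$. By the Hasse–Weil bound, it has at least $Q/2$ rational places for large $Q$ (see [17] for both results). Each lies above a rational place of $F(f)$. That place is unramified, and hence splits completely.

Consequently, for at least $Q/(2(p+1)!)-1>\sqrt Q$ values $\lambda\in F$, the polynomial $\sigma_2+\lambda\sigma_1$ has $p+1$ distinct roots in $F$. These root sets are disjoint, and $[\sigma_2+\lambda\sigma_1]=S$, as required.

*The case $e=3$.* Let $E_g$ be the set of $S\notin\mathcal Z$ for which $e=3$. We show that it has bounded size for some $g$.

Each pair $(g,S)$ with $S\in E_g$ gives $|\mathrm{PGL}_2(F)|$ functions $\gamma\circ f$, for $\gamma\in\mathrm{PGL}_2(F)$. All these functions are distinct. Indeed, a function determines $g$ through its ramification points, and determines $S$ through the span of its numerator and denominator.

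Each function is a tame cover of degree $p+1$, branched at the roots of a monic irreducible polynomial of degree $p$. There are at most $Q^p$ such branch loci. By Grothendieck's theorem, the tame fundamental group of the projective line over $\bar F$ with $p$ points removed is topologically generated by $p$ elements [18]. Each branch locus therefore supports at most $((p+1)!)^p$ isomorphism classes of these covers over $\bar F$.

Two of our functions in the same class differ by a Möbius transformation of the source. This transformation is unique, because it must match the $p\ge3$ ramification points according to their branch values. It is therefore defined over $F$, and each class contains at most $|\mathrm{PGL}_2(F)|$ of our functions. We conclude that
$$\sum_g|E_g|\le Q^p\,((p+1)!)^p.$$
There are at least $Q^p/(2p)$ choices of $g$, so one of them has $|E_g|\le2p\,((p+1)!)^p$. Take this $g$ and set $E=E_g$. ∎

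## Appendix B: Counting tuples of syndromes

We prove Lemma 8. The method is to place most entries of a tuple in a small set determined by a few of them, as in the container arguments of Kleitman and Winston [19].

*A packing bound.* Suppose that $\Xi\subset\Gamma$ satisfies $\Xi+\Xi\subset\mathcal Z$. We claim that the sums $S+[\pi]$ are distinct, where $S\in\Xi$ and $\pi$ is monic and irreducible of degree $(p+1)/2$.

Otherwise $[\pi\tilde\pi]\in\mathcal Z$ for some $\pi\ne\tilde\pi$. There is then a nonzero $\sigma$ of degree below $p$ with $g\mid(\sigma\pi\tilde\pi)'$. By (7), $\sigma\pi\tilde\pi$ is a square, so $\pi\tilde\pi$ divides $\sigma$. This is impossible, since $\deg\pi\tilde\pi=p+1$. Counting the sums gives
$$|\Xi|\le(p+1)Q^{(p-1)/2}. \tag{8}$$

*The container.* Given a tuple, call an index $a$ *close* if $S_a+S_b\in E$ for some $b<a$. Let $\mathcal S$ be the set of entries at the other indices. Then $\mathcal S+\mathcal S\subset\mathcal Z$.

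For $S\in\mathcal S$, the polynomials $Y\mapsto\Delta(S+Y)$ have degree at most $p$ in $p$ variables. They lie in a space of dimension $\kappa$, so they are spanned by those coming from a subset $\mathcal S_0$ with at most $\kappa$ elements. Define
$$\mathcal S^*=\{Y:\ Y+\mathcal S_0\subset\mathcal Z\},\qquad \Xi=\{Y\in\mathcal S^*:\ Y+\mathcal S^*\subset\mathcal Z\}.$$
The spanning property gives $\mathcal S^*+\mathcal S\subset\mathcal Z$. Since also $\mathcal S\subset\mathcal S^*$, we have $\mathcal S\subset\Xi$. The set $\Xi$ depends only on $\mathcal S_0$ and satisfies $\Xi+\Xi\subset\mathcal Z$, so (8) applies.

*The count.* To specify the tuple, first mark each index as close, as supplying an element of $\mathcal S_0$, or as neither. There are at most $3^K$ ways to do this. Next give the elements of $\mathcal S_0$, in at most $Q^{p\kappa}$ ways, and choose the other non-close entries from $\Xi$.

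Finally, give the close entries in increasing order of index. Each has at most $K|E|$ possible values, which is less than the bound in (8) for large $Q$. Multiplying these counts proves the lemma. ∎
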